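\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\re}{\mathord{\upharpoonright}}
\newcommand{\seq}{\subseteq}
\newcommand{\calC}{{\cal C}_{\omega}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\done}{\hspace{.25in}$\Box$\medskip}

\begin{document}
\title{Analytic partitions of sequences of reals\\ via idempotent ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

By a real we mean an element of $2^\omega$. Reals are ordered
lexicographically, and $\Delta(x,y)$ is the first place at which $x$ and $y$
differ. The {\em type} of a finite or infinite sequence $x_0<x_1<\cdots$ is the
relation $\prec$ which holds between $i$ and $j$ when
$\Delta(x_i,x_{i+1})<\Delta(x_j,x_{j+1})$. Settling a conjecture of Galvin,
Blass ([Bl]) showed that a finite Borel coloring of $n$-tuples of reals depends
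only on the type once it is restricted to a suitable perfect set. Louveau,
Shelah, and Veli\v{c}kovi\'c ([LSV]) found the infinite-dimensional counterpart.
Call an infinite increasing sequence {\em strongly increasing} if the numbers
$\Delta(x_i,x_{i+1})$ increase strictly. Their theorem says that for every
analytic set $K$ of such sequences there is a perfect set whose strongly
increasing sequences lie all inside $K$ or all outside it.

The proof in [LSV] combines the Halpern--L\"auchli theorem ([HL]) with two
forcing notions, several fusion arguments, and absoluteness. Another route,
developed by Todorcevic ([To, Chapter 6]), goes through Milliken's theorem on
infinite strong subtrees ([Mi]), which itself rests on the Halpern--L\"auchli
theorem and an argument in the style of Galvin--Prikry ([GP]). Kanellopoulos
([Ka]) obtained a version for copies of an arbitrary finitely branching pruned
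tree. Recently Todorcevic and Unger ([TU]) built Ramsey spaces of skew perfect
trees, again from the Halpern--L\"auchli theorem, and Ma\v{s}ulovi\'c ([Ma])
derived a weak form of Blass' theorem from the dual Ramsey theorem of Carlson
and Simpson ([CS]).

In this paper we give a short proof of the theorem of [LSV] which assumes no
partition theorem and uses no forcing. Apart from basic facts about ultrafilters
and analytic sets, it needs only the existence of idempotents in compact
semigroups. We cut a strongly increasing sequence into blocks, each containing
one splitting, and put an ultrafilter on the possible $k$-th blocks. An analytic
set is decided by requiring each block to lie in a large set depending on the
earlier ones. A single recursion then produces a perfect set all of whose
strongly increasing sequences meet these requirements.

The general method is not new. The recursion is of the Galvin--Glazer kind.
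Idempotent ultrafilters on words, tied together by homomorphisms, were used by
Carlson ([Ca]) and by Bergelson, Blass, and Hindman ([BBH]). Lemma 1 below is a
form of the known Ramsey theorem for ultrafilter trees, which goes back to
Louveau ([Lo]; see [To, Chapter 7]); we include a direct proof. The closest work
in method that we know is that of Avil\'es and Todorcevic ([AT]), who combine
these two tools to prove a different partition theorem for trees. Our
contribution is the choice of ultrafilters in \S 4, and the observation that it
takes the place of both the Halpern--L\"auchli theorem and the fusion arguments.

We fix notation in \S 1. In \S 2 the theorem is derived from two independent
lemmas, whose proofs occupy \S\S 3 and 4. The closing remarks treat other types.

\section{Basic properties of combs and ultrafilters}

\noindent{\bf Combs} The {\em comb} of a strongly increasing sequence $(x_i)$ is
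the tree of all finite initial segments of its terms. For a perfect tree
$T\seq 2^{<\omega}$ let $\calC(T)$ be the set of combs contained in $T$,
topologized as a subspace of the power set of $2^{<\omega}$. The strongly
increasing sequences form a Borel subset of $(2^\omega)^\omega$. The map taking
such a sequence to its comb is continuous, since a word of length $n$ belongs to
the comb iff it is an initial segment of one of $x_0,\ldots,x_n$.

\medskip

\noindent{\bf Tuples of words} For $k\geq1$ let $W_k$ be the set of tuples
$w=(w(0),\ldots,w(k-1))$ of nonempty binary words having a common length,
denoted by $|w|$. This is a countable semigroup under coordinatewise
concatenation. Any map which deletes or repeats coordinates is a homomorphism.
For $u\in W_k$ and $B\seq W_k$ put $u^{-1}B=\{v: uv\in B\}$. We also allow $u$
to be empty here, in which case $|u|=0$ and $u^{-1}B=B$.

\medskip

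\noindent{\bf Ultrafilters} Let $\beta W_k$ be the compact Hausdorff space of
ultrafilters on $W_k$, with the product
$$
B\in pq\quad\mbox{iff}\quad\{u: u^{-1}B\in q\}\in p.
$$
This product is associative, and $p\mapsto pq$ is continuous for each $q$. A
homomorphism $\pi:W_n\to W_k$ induces a continuous homomorphism
$\beta W_n\to\beta W_k$, sending $p$ to $\pi(p)=\{B:\pi^{-1}[B]\in p\}$. These
facts can be found in [HS], as can the following lemma of Ellis and Numakura.

\begin{thm}
If $S$ is a nonempty compact Hausdorff space with an associative product such
that $p\mapsto pq$ is continuous for each $q\in S$, then $pp=p$ for some
$p\in S$.
\end{thm}

\noindent{\bf Codes and rules} Let $X$ be the space of sequences
$a=(a_1,a_2,\ldots)$ with $a_k\in W_{k+1}$, with the product of the discrete
topologies. Define a continuous map $\Phi:X\to(2^\omega)^\omega$ by letting the
$i$-th term of $\Phi(a)$ be the concatenation
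$$
\Phi(a)_i=a_1(\min(i,1))\ a_2(\min(i,2))\ a_3(\min(i,3))\ \cdots .
$$
Thus in the $k$-th block each of the first $k$ reals has its own word, and all
later reals share the last word.

A {\em position} is a finite initial segment of an element of $X$. Suppose that
an ultrafilter $q_k$ on $W_{k+1}$ is given for each $k\geq1$. A {\em rule} is a
function $E$ assigning to each position $s=(a_1,\ldots,a_{k-1})$ a set
$E(s)\in q_k$. Let $[s,E]$ be the set of $a\in X$ which extend $s$ and satisfy
$a_m\in E(a_1,\ldots,a_{m-1})$ for all $m\geq k$. We write $[E]$ for
$[\emptyset,E]$. The pointwise intersection of finitely many rules is a rule.

\section{The main theorem}

\begin{thm}[{[LSV]}]
Suppose that $\calC(2^{<\omega})$ is partitioned into an analytic set $K_0$ and
a co-analytic set $K_1$. Then $\calC(T)\seq K_0$ or $\calC(T)\seq K_1$ for some
perfect tree $T$.
\end{thm}

The first of our two lemmas holds for arbitrary ultrafilters. The second says
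that they can be chosen well.

\begin{lemma}
For any ultrafilters $q_k$ on $W_{k+1}$ and any analytic $A\seq X$ there is a
rule $E$ such that $[E]\seq A$ or $[E]\cap A=\emptyset$.
\end{lemma}

\begin{lemma}
There are ultrafilters $q_k$ on $W_{k+1}$ with the following property. For every
rule $E$ there is a perfect set $P\seq 2^\omega$ such that each strongly
increasing sequence from $P$ equals $\Phi(a)$ for some $a\in[E]$.
\end{lemma}

To deduce the theorem, fix the ultrafilters of Lemma 2. Let $A$ be the set of
$a\in X$ such that $\Phi(a)$ is strongly increasing and its comb is in $K_0$.
Then $A$ is analytic. Take $E$ from Lemma 1 and $P$ from Lemma 2, and let $T$ be
the tree of initial segments of elements of $P$. As $P$ is closed, each member
of $\calC(T)$ is the comb of a strongly increasing sequence from $P$, and this
sequence is $\Phi(a)$ for some $a\in[E]$. Hence $\calC(T)\seq K_0$ if
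$[E]\seq A$, and $\calC(T)\seq K_1$ if $[E]\cap A=\emptyset$.

\section{Proof of Lemma 1}

Say that a position $s$ {\em rejects} a set $B\seq X$ if $[s,E]\cap B=\emptyset$
for some rule $E$. Suppose that $s=(a_1,\ldots,a_{k-1})$ does not reject $B$.
Then some element of $B$ extends $s$. Moreover, $s\cat v$ does not reject $B$
for $q_k$-almost all $v$. Otherwise we could take for $E(s)$ the set of $v$ such
that $s\cat v$ rejects $B$, and copy a witnessing rule above each such
$s\cat v$; this would show that $s$ rejects $B$.

\begin{lemma}
Suppose that $s$ does not reject $B=\bigcup_nB_n$. Then there is a rule $E$ such
that every $a\in[s,E]$ has an initial segment $t\supsetneq s$ which fails to
reject at least one $B_n$.
\end{lemma}

\noindent PROOF: Let $N$ be the set of $a\in X$ all of whose initial segments
$t\supsetneq s$ reject every $B_n$. We must show that $s$ rejects $N$. Suppose
not, and call a position $t\supseteq s$ {\em live} if it does not reject $N$.

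For each position $t$ which rejects every $B_n$, intersect finitely many rules
to get a rule $E_t$ such that $[t,E_t]$ misses $B_0\cup\cdots\cup B_m$, where
$m$ is the number of terms of $t$. A live position $t'$ extends to an element of
$N$, so $E_t$ is defined whenever $s\subsetneq t\seq t'$. By the observation
preceding the lemma there is a rule $E$ such that, for all live $t'$,
$$
E(t')=\{v: t'\cat v\mbox{ is live}\}\ \cap\bigcap_{s\subsetneq t\seq t'}E_t(t').
$$
Let $a\in[s,E]$. Since $s$ is live, so are all the longer initial segments $t$
of $a$, and $a\in[t,E_t]$ for each of them. Hence $a$ lies in no $B_n$. So $s$
rejects $B$, a contradiction. \done

\noindent PROOF OF LEMMA 1: We may assume that the empty position does not
reject $A$. Then $A$ is nonempty, so it is the range of a continuous map
$g:\omega^\omega\to X$. For $\tau\in\omega^{<\omega}$ put
$A_\tau=\{g(f):\tau\seq f\}$, so that $A_\tau=\bigcup_nA_{\tau\cat n}$. Whenever
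$s$ does not reject $A_\tau$, fix a rule $E_{s,\tau}$ given by Lemma 3 for this
union.

We follow these rules one after another. Start with $s_0=\tau_0=\emptyset$.
Having reached a position $s_j$ which does not reject $A_{\tau_j}$, use
$E_{s_j,\tau_j}$ until the first position $s_{j+1}\supsetneq s_j$ which fails to
reject some $A_{\tau_j\cat n}$, and put $\tau_{j+1}=\tau_j\cat n$ for the least
such $n$. The pair $(s_j,\tau_j)$ in use at a position is determined by that
position, so this defines a rule $E$.

Let $a\in[E]$. By Lemma 3 the procedure defines $s_j$ and $\tau_j$ along $a$ for
every $j$. Put $f=\bigcup_j\tau_j$. Since $s_j$ does not reject $A_{\tau_j}$,
there is $f_j\supseteq\tau_j$ such that $g(f_j)$ extends $s_j$. Then $f_j\to f$
and $g(f_j)\to a$, so $a=g(f)\in A$. \done

\section{Proof of Lemma 2}

We shall build $P$ in stages. A strongly increasing sequence from $P$ may pass
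through any of the nodes of a stage, and it may wait any number of stages
between two splittings. Clause (b) of the next lemma makes the choice of nodes
irrelevant, and idempotence does the same for the waiting.

\begin{lemma}
There are $p_k\in\beta W_k$, for $k\geq1$, such that $p_kp_k=p_k$ and
\begin{enumerate}
\item[(a)] $w(0)<\cdots<w(k-1)$ lexicographically for $p_k$-almost all $w$;
\item[(b)] if $i_0<\cdots<i_{k-1}<n$, then the map
$w\mapsto(w(i_0),\ldots,w(i_{k-1}))$ sends $p_n$ to $p_k$.
\end{enumerate}
\end{lemma}

\noindent PROOF: Let $S\seq\prod_k\beta W_k$ be the set of sequences satisfying
(a) and (b). It is closed. It is also a subsemigroup, because $uv$ is strictly
increasing whenever $u$ is, and because the maps in (b) are homomorphisms. By
Theorem 1 it suffices to show that $S$ is nonempty.

Fix a nonprincipal ultrafilter ${\cal U}$ on $\omega$, and read $({\cal U}m)$ as
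``for ${\cal U}$-almost all $m$''. Put $B\in p_k$ iff
$$
({\cal U}m_0)\cdots({\cal U}m_{k-1})({\cal U}l)\quad
(1^{m_0}0^{\,l-m_0},\ldots,1^{m_{k-1}}0^{\,l-m_{k-1}})\in B.
$$
Only values $m_0<\cdots<m_{k-1}<l$ matter, so (a) holds. Deleting a coordinate
merely makes its quantifier vacuous, so (b) holds. \done

Fix $(p_k)$ as in Lemma 4. Let $e_k\in\beta W_{k+1}$ be the image of $p_k$ under
the homomorphism which repeats the last coordinate. The ultrafilters required in
Lemma 2 are
$$
q_k=e_k\,p_{k+1}.
$$
Since $p_k$ is idempotent, $e_ke_k=e_k$, and therefore $e_kq_k=q_k$.

From now on we index the coordinates of $W_{2^n}$ by the binary words of length
$n$, in lexicographical order. Let $d:W_{2^n}\to W_{2^{n+1}}$ repeat every
coordinate, so that $d(u)(\sigma)=u(\sigma\re n)$, and put
$$
r_n=d(p_{2^n})\,p_{2^{n+1}}.
$$
For $k\geq1$, an {\em $(n,k)$-pattern} is a tuple
$\vec\sigma=(\sigma_0,\ldots,\sigma_k)$ of binary words of length $n+1$ such
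that
$$
\sigma_0\re n<\cdots<\sigma_{k-1}\re n=\sigma_k\re n
\quad\mbox{and}\quad\sigma_{k-1}\leq\sigma_k.
$$
It is {\em idle} if $\sigma_{k-1}=\sigma_k$ and {\em splitting} otherwise. For
$w\in W_{2^{n+1}}$ put $w[\vec\sigma]=(w(\sigma_0),\ldots,w(\sigma_k))$.

\begin{lemma}
Let $\vec\sigma$ be an $(n,k)$-pattern. The map $w\mapsto w[\vec\sigma]$ sends
$r_n$ to $e_k$ if $\vec\sigma$ is idle, and to $q_k$ if $\vec\sigma$ is
splitting.
\end{lemma}

\noindent PROOF: This map is a homomorphism. By (b) it sends $d(p_{2^n})$ to
$e_k$, and it sends $p_{2^{n+1}}$ to $e_k$ in the idle case and to $p_{k+1}$ in
the splitting case. So it sends $r_n$ to $e_ke_k=e_k$ or to $e_kp_{k+1}=q_k$,
respectively. \done

\noindent PROOF OF LEMMA 2: Let $E$ be a rule. We choose $w_n\in W_{2^{n+1}}$ by
recursion on $n$. At stage $n$ put $l_n=|w_0|+\cdots+|w_{n-1}|$. Let
${\cal B}_{n,k}$ consist of those sets
$$
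u^{-1}E(a_1,\ldots,a_{k-1}),\qquad |a_1|+\cdots+|a_{k-1}|+|u|=l_n,
$$
which belong to $q_k$. Here $(a_1,\ldots,a_{k-1})$ is a position, and $u$ is
empty or in $W_{k+1}$. The family ${\cal B}_{n,k}$ is finite. Choose $w_n$ so
that
\begin{enumerate}
\item[(1)] $w_n(\rho\cat0)<w_n(\rho\cat1)$ for every word $\rho$ of length $n$;
\item[(2)] $w_n[\vec\sigma]^{-1}B\in q_k$ for every idle $(n,k)$-pattern
$\vec\sigma$ and every $B\in{\cal B}_{n,k}$;
\item[(3)] $w_n[\vec\sigma]\in B$ for every splitting $(n,k)$-pattern
$\vec\sigma$ and every $B\in{\cal B}_{n,k}$.
\end{enumerate}
Since $(n,k)$-patterns exist only for $k\leq2^n$, these are finitely many
requirements. Each is met by $r_n$-almost every tuple. For (1), note that
$d(u)v$ meets it whenever $v$ is strictly increasing, and use (a). For (2), the
fact that $B\in q_k=e_kq_k$ says precisely that $\{v:v^{-1}B\in q_k\}\in e_k$,
so Lemma 5 applies. For (3), Lemma 5 applies directly. Thus $w_n$ exists.

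Define a continuous map $h:2^\omega\to2^\omega$ by
$$
h(y)=w_0(y\re1)\ w_1(y\re2)\ w_2(y\re3)\ \cdots .
$$
By (1), if $y<y'$ and $\Delta(y,y')=n$, then
$$
h(y)<h(y')\quad\mbox{and}\quad l_n\leq\Delta(h(y),h(y'))<l_{n+1}.\eqno(*)
$$
In particular $h$ is one-to-one, so its range $P$ is perfect.

Let $(h(y_i))_{i<\omega}$ be a strongly increasing sequence from $P$. By $(*)$
the $y_i$ increase, and the numbers $n_k=\Delta(y_{k-1},y_k)$, for $k\geq1$, are
nondecreasing. They increase strictly, because $y_k(n_k)=1$ and
$y_k(n_{k+1})=0$. Put $n_0=-1$. For $n_{k-1}<n\leq n_k$ the tuple
$$
\vec\sigma^n=(y_0\re(n+1),\ldots,y_k\re(n+1))
$$
is an $(n,k)$-pattern, idle if $n<n_k$ and splitting if $n=n_k$. Put
$$
v_n=w_n[\vec\sigma^n]\quad\mbox{and}\quad a_k=v_{n_{k-1}+1}\cdots v_{n_k}.
$$
If $n\leq n_k$ and $i\geq k$, then $y_i\re(n+1)=y_k\re(n+1)$. Hence
$v_n(\min(i,k))=w_n(y_i\re(n+1))$ for all $i$ when $n_{k-1}<n\leq n_k$. It
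follows that $\Phi(a)_i=h(y_i)$ for all $i$.

It remains to check that $a\in[E]$. Fix $k$, and for $n_{k-1}<n\leq n_k$ put
$$
B_n=(v_{n_{k-1}+1}\cdots v_{n-1})^{-1}E(a_1,\ldots,a_{k-1}).
$$
The lengths involved add up to $l_n$, so $B_n\in{\cal B}_{n,k}$ as soon as
$B_n\in q_k$. The first of these sets is $E(a_1,\ldots,a_{k-1})$, which is in
$q_k$. If $B_n\in q_k$ and $n<n_k$, then $B_{n+1}=v_n^{-1}B_n\in q_k$ by (2).
Hence $B_{n_k}\in q_k$, and (3) gives $v_{n_k}\in B_{n_k}$. This says that
$a_k\in E(a_1,\ldots,a_{k-1})$. Lemma 2 is proved, and with it Theorem 2. \done

\section*{Remarks}

As is pointed out in [LSV], the theorem extends to any finite set ${\cal I}$ of
types: for every analytic $K\seq(2^\omega)^\omega$ there is a perfect set $P$
such that, for each type in ${\cal I}$, the increasing sequences from $P$ of that
type lie all inside $K$ or all outside it. Our proof gives this after a change
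of indices, as follows.

Fix a perfect set $Q$ whose tree has at most one splitting node on each level.
We shall take $P=h[Q]$. For an increasing sequence $(y_i)$ from $Q$ the numbers
$\Delta(y_i,y_{i+1})$ are distinct, so by $(*)$ the map $h$ preserves its type.
We therefore need only consider types which list $\omega$ as
$i_1\prec i_2\prec\cdots$. For such a type put
$$
c_k(i)=|\{m:1\leq m\leq k,\ i_m<i\}|\quad\mbox{and}\quad j_k=c_k(i_k)<k.
$$
Replace $\min(i,k)$ by $c_k(i)$ in the definition of $\Phi$, and obtain $e_k$
from $p_k$ by repeating coordinate $j_k$. Again put $q_k=e_kp_{k+1}$, and apply
Lemma 1 to $\Phi^{-1}[K]$. An $(n,k)$-pattern is now a tuple
$\sigma_0\leq\cdots\leq\sigma_k$ of words of length $n+1$ whose restrictions to
$n$ are distinct, except that $\sigma_{j_k}\re n=\sigma_{j_k+1}\re n$. It is
idle if $\sigma_{j_k}=\sigma_{j_k+1}$. Lemma 5 holds with the same proof. Since
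$r_n$ does not depend on the type, $w_n$ can be chosen to satisfy (1)--(3) for
all the types under consideration at once.

Given a sequence $(y_i)$ from $Q$ of type $\prec$, put $n_0=-1$ and
$n_k=\Delta(y_{i_k},y_{i_k+1})$. For $n_{k-1}<n\leq n_k$ the word $y_i\re(n+1)$
depends only on $c_k(i)$; call it $\sigma^n_{c_k(i)}$. Then
$\vec\sigma^n=(\sigma^n_0,\ldots,\sigma^n_k)$ is an $(n,k)$-pattern, which is
splitting exactly when $n=n_k$. With $v_n$ and $a_k$ defined as before, we have
$\Phi(a)_i=h(y_i)$, and the verification that $a\in[E]$ is unchanged.

Finally, the argument of [LSV] yields more than the partition theorem: it
establishes analogues of the Prikry and Mathias properties for the comb forcing.
These are statements of independent interest, which the present proof neither
uses nor recovers.

\end{document}
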